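\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem*{obs}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\inte}{\operatorname{int}}

\title[Codimension one homoclinic classes with interior]
{A short proof of uniform expansion for codimension one generic
homoclinic classes with interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potrie and Sambarino proved that if a homoclinic class of a
$C^1$-generic diffeomorphism has nonempty interior and a dominated
splitting $E\oplus F$ with $\dim F=1$, then $F$ is uniformly expanding.
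We give a short proof. An elementary estimate on the distance to the
class shows that there are no sinks near it, and Ma\~n\'e's ergodic
closing argument then applies as it does to an isolated class.
\end{abstract}

\maketitle

\section{Introduction}

Homoclinic classes are the basic pieces of $C^1$-generic dynamics that
carry periodic orbits \cite{BC}. For an isolated class there is a
standard way, going back to Ma\~n\'e \cite{Ma}, of proving that an
extremal bundle is hyperbolic: if it is not, one creates a sink or a
source near the class, and isolation forbids this. When the class is not
known to be isolated, a nearby sink is no contradiction.

This obstacle arises for classes with nonempty interior. The known
treatments of the codimension one case overcome it by producing weak
periodic orbits \emph{inside} the class, which is delicate. We show
instead that the sinks can be excluded from a whole neighborhood of the
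class, by an argument that involves no perturbation.

\subsection{Definitions and statement of results}

Throughout, $M$ is a compact connected manifold without boundary and
$\Diff$ is its space of diffeomorphisms with the $C^1$ topology. A
property is \emph{generic} if it holds on a residual subset of $\Diff$.
The \emph{homoclinic class} of a hyperbolic periodic orbit is the closure
of the set of points where its stable and unstable manifolds meet
transversally. A periodic point is a \emph{sink} if all its eigenvalues
have modulus less than $1$.

The motivation is the following conjecture of Abdenur, Bonatti and
D\'{\i}az.

\begin{conj}[\cite{ABD}]
For generic $f$, a homoclinic class with nonempty interior is equal to
$M$.
\end{conj}

It was proved in \cite{ABD} for isolated classes and for strongly
partially hyperbolic ones, and in \cite{ABCD} for surfaces. Moreover, a
generic class with interior always has a dominated splitting \cite{ABD},
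so one is led to ask whether the extremal bundles are hyperbolic.

A $Df$-invariant splitting $T_HM=E\oplus F$ over a compact invariant set
$H$ is \emph{dominated} if there are $C>0$ and $0<\lambda<1$ with
\[
\|Df^n|_{E(x)}\|\,\|Df^{-n}|_{F(f^n(x))}\|\le C\lambda^n
\qquad (x\in H,\ n\ge 0).
\]
The bundle $F$ is \emph{uniformly expanding} if for some $n\geq 1$ we
have $\|Df^{-n}|_{F(x)}\|<1/2$ at every $x\in H$. Neither notion depends
on the metric. We shall prove the main theorem of \cite{PS}.

\begin{teo}[Potrie--Sambarino]\label{main}
For generic $f\in\Diff$, let $H$ be a homoclinic class with nonempty
interior and with a dominated splitting $T_HM=E\oplus F$, $\dim F=1$.
Then $F$ is uniformly expanding.
\end{teo}

As observed in \cite{PS}, it settles a case of the conjecture.

\begin{cor}[\cite{PS}]
For generic $f$, a homoclinic class $H$ with nonempty interior and a
dominated splitting $E^1\oplus E^2\oplus E^3$, $\dim E^1=\dim E^3=1$, is
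equal to $M$.
\end{cor}

\begin{proof}
By Theorem \ref{main} for $f$ and $f^{-1}$, the bundle $E^3$ is uniformly
expanding and $E^1$ is uniformly contracting. A generic class with
interior and such a splitting is all of $M$ by \cite[Corollary 1]{ABD}.
\end{proof}

The proof of Theorem \ref{main} in \cite{PS} first shows that periodic
orbits in $H$ are uniformly expanded along $F$ at the period. It then
controls the center unstable plaques by two theorems of Pujals and
Sambarino and the connecting lemma for pseudo-orbits, and ends with a case
analysis based on Liao's selecting lemma. Potrie \cite{Po} extended the
theorem to Lyapunov stable classes; he obtains the first step from
Gourmelon's refinement of Franks' lemma and keeps the others. Wang
\cite{W} derives a more general statement from his theorem on weak
periodic orbits inside homoclinic classes, which rests on a series of
connecting perturbations.

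The proof below uses no connecting, shadowing or selecting lemma, no Pliss
times and no plaque families. Apart from textbook facts, it quotes only
the ergodic closing lemma and the original lemma of Franks. It also gives
Potrie's extension (see the final remark).

\subsection{Idea of the proof}

The strong unstable curve of a periodic point in the interior of $H$ lies
in $H$ and is tangent to $F$. Both of its branches have infinite length,
since a branch of finite length would end at a sink of $H$. Passing to the
limit, every point of $H$ lies on an arc in $H$ tangent to $F$.

Consequently, a shortest segment from a nearby point to $H$ is orthogonal
to $F$. By domination, the distance to $H$ grows no faster than the
vectors of $F$ do. Along a sink close to $H$ this distance would strictly
decrease after one period, which is absurd. On the other hand, if $F$ were
not uniformly expanding, there would be sinks arbitrarily close to $H$.

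The last step (Lemma \ref{sinks}) is Ma\~n\'e's argument \cite{Ma},
combined with the usual Baire argument. Playing sinks against the interior
of the class is an idea of \cite{ABD} and \cite{PS}. Lemma \ref{metric} is
an easy case of Gourmelon's adapted metrics \cite{Go}, and testing a
closed set against its nearest-point normals is a classical device, used
for instance by Bony \cite{Bo}. The contribution of this note is the
exclusion of sinks through Lemmas \ref{arcs} and \ref{nosinks}, an
argument we have not found in the literature.

\section{Preliminary results}

We use three textbook facts; see \cite{BDV} for the first two and
\cite{HPS} for the third.

\begin{itemize}
\item[(F1)] A homoclinic class has a dense set of periodic points, and it
is the $\omega$-limit set of one of its points.

\item[(F2)] A dominated splitting over a compact invariant set is
continuous, and it extends to a dominated splitting over the maximal
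invariant set of some compact neighborhood.

\item[(F3)] (Strong unstable curve, parametrized by arc length.) Let $q$
be a fixed point of $g\in\Diff$. Suppose that $Dg_q$ has a simple real
eigenvalue $\sigma>1$ exceeding the moduli of all the others. Then there
are an open interval $I\ni0$, a unit speed $C^1$ curve
$\gamma\colon I\to M$ and an increasing $C^1$ diffeomorphism $h$ of $I$
such that $\gamma(0)=q$, the vector $\gamma'(0)$ is an eigenvector for
$\sigma$, and
\[
g\circ\gamma=\gamma\circ h,\qquad
\lim_{n\to+\infty}h^{-n}(t)=0\quad\text{for all } t\in I.
\]
\end{itemize}

Next come the two perturbation results.

\begin{teo}[Ergodic closing lemma \cite{Ma}]\label{ecl}
Let $f\in\Diff$ and let $\mu$ be an $f$-invariant probability. For
$\mu$-almost every $x$ the following holds. Given a neighborhood $\U$ of
$f$ and $\delta>0$, there are $g\in\U$, $y\in M$ and $m\ge1$ with
$g^m(y)=y$ and $d(g^j(y),f^j(x))\le\delta$ for $0\le j\le m$.
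\end{teo}

\begin{teo}[Franks' lemma \cite{Fr}, see also \cite{Ma}]\label{franks}
For every neighborhood $\U$ of $f\in\Diff$ there are a neighborhood $\U_0$
of $f$ and $\eps>0$ with this property. If $g\in\U_0$, if $\theta\subset M$
is finite, and if linear maps $L_y\colon T_yM\to T_{g(y)}M$ satisfy
$\|L_y-Dg_y\|<\eps$ for $y\in\theta$, then some $\tilde g\in\U$ has
$\tilde g(y)=g(y)$ and $D\tilde g_y=L_y$ for all $y\in\theta$.
\end{teo}

The residual set of Theorem \ref{main} is given by the next lemma. For
$V\subset M$ open, let $\Sk_V$ be the set of diffeomorphisms having a sink
whose orbit is contained in $V$.

\begin{lema}\label{generic}
There is a residual set $\Res\subset\Diff$ such that for $f\in\Res$:
\begin{itemize}
\item[(a)] all periodic points of $f$ are hyperbolic;
\item[(b)] if $K$ is compact and $f\in\overline{\Sk_V}$ for every open
$V\supset K$, then $f\in\Sk_V$ for every open $V\supset K$.
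\end{itemize}
\end{lema}

\begin{proof}
Property (a) is generic by the Kupka--Smale theorem. Let $\mathcal B$ be
the family of finite unions of members of a countable basis of $M$. Each
$\Sk_W$ is open, so its boundary is closed and nowhere dense. Remove these
boundaries for all $W\in\mathcal B$. Given $K\subset V$ as in (b), take
$W\in\mathcal B$ with $K\subset W\subset V$. Then
$f\in\overline{\Sk_W}\setminus\partial\Sk_W=\Sk_W\subset\Sk_V$.
\end{proof}

Finally we choose a metric. When $\dim F=1$ we write
\[
a(x)=\|Df|_{F(x)}\|,\qquad
a_n(x)=\|Df^n|_{F(x)}\|=\prod_{j=0}^{n-1}a(f^j(x)),
\]
so that domination reads $\|Df^n|_{E(x)}\|\le C\lambda^na_n(x)$.

\begin{lema}\label{metric}
Let $T_\Lambda M=E\oplus F$ be a dominated splitting with $\dim F=1$ over
a compact invariant set $\Lambda$. There is a continuous Riemannian metric
on $M$ for which, at every $x\in\Lambda$,
\[
\|Df|_{F(x)^\perp}\|<a(x)\qquad\text{and}\qquad\|Df_x\|=a(x).
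\]
\end{lema}

\begin{proof}
Start from any metric, and for $v\in E(x)$ put
$|v|_*^2=\sum_{n\ge0}|Df^nv|^2/a_n(x)^2$. The series converges uniformly
on unit vectors, and for $v\neq0$
\[
|Dfv|_*^2=a(x)^2\big(|v|_*^2-|v|^2\big)<a(x)^2|v|_*^2 .
\]
Use $|\cdot|_*$ on $E$, keep the old norm on $F$, declare $E\perp F$, and
extend this metric continuously to $M$.
\end{proof}

\section{Proof of the main theorem}

Fix $f\in\Res$ and a class $H$ as in Theorem \ref{main}. By (F1),
$H=\omega(x)$ for some $x\in H$. If $H$ contained a sink, the orbit of $x$
would converge to the orbit of that sink and $H$ would be finite. So $H$
\emph{contains no sink}. At a periodic point of $H$ the eigenvalue along
$F$ is strictly the largest in modulus, by domination, and its modulus is
not $1$. Hence
\begin{equation}\label{per}
a_m(q)>1\qquad\text{whenever } q\in H,\ m\geq1 \text{ and } f^m(q)=q.
\end{equation}
The orbit of $x$ enters the open invariant set $\inte H$, which is
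therefore dense in $H$. By (F1), \emph{the periodic points in $\inte H$
are dense in $H$}.

\begin{lema}\label{arcs}
For every $z\in H$ there is a unit speed $C^1$ curve
$\gamma\colon[-1,1]\to H$, tangent to $F$, with $\gamma(0)=z$.
\end{lema}

\begin{proof}
First let $q\in\inte H$ be periodic of period $m$, and put $g=f^{2m}$. By
\eqref{per} and domination, (F3) applies and gives $\gamma\colon I\to M$
and $h$, with $\gamma'(0)\in F(q)$. Since
$g^{-n}(\gamma(t))\to q\in\inte H$, the curve $\gamma$ lies in $H$.

It is tangent to $F$. Indeed, $Dg^{-n}\gamma'(t)$ is parallel to
$\gamma'(h^{-n}(t))$, so its direction tends to $F(q)$. If $\gamma'(t)$
had a nonzero component in $E$, domination would make this direction
approach $E(q)$.

We claim that $I=\R$. Suppose that $L=\sup I$ is finite; the other end is
symmetric. As $t\to L$, the point $\gamma(t)$ converges to some $r\in H$,
and $g(r)=r$ because $h(t)\to L$. By \eqref{per},
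\[
h'(t)=a_{2m}(\gamma(t))\longrightarrow a_{2m}(r)>1 .
\]
For $t>0$ close to $L$ we get $L-h(t)=\int_t^Lh'>L-t$, that is, $h(t)<t$.
Since $h$ is increasing, $h^{-n}(t)\ge t$ for all $n\geq0$. This
contradicts $h^{-n}(t)\to0$ and proves the claim.

Now let $z\in H$. Take periodic points $q_k\in\inte H$ converging to $z$,
and restrict their curves $\gamma_k$ to $[-1,1]$. The $\gamma_k$ are
$1$-Lipschitz. Each $\gamma_k'$ is a continuous choice of unit vector in
the uniformly continuous line field $F$, so the $\gamma_k'$ are
equicontinuous too. By the Arzel\`a--Ascoli theorem a subsequence
converges in the $C^1$ topology, and its limit is the required curve.
\end{proof}

\begin{lema}\label{nosinks}
Some neighborhood of $H$ contains the orbit of no sink of $f$.
\end{lema}

\begin{proof}
By (F2), extend the splitting to the maximal invariant set $\Lambda$ of a
compact neighborhood $N$ of $H$. The strict inequality of Lemma
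\ref{metric} survives a small uniform change of the metric. So there are a
\emph{smooth} metric and $c>0$ such that
\[
\|Df|_{F(z)^\perp}\|\le a(z)-2c\qquad(z\in H).
\]
In this metric, we claim that for all $y\in\Lambda\setminus H$ close
enough to $H$,
\begin{equation}\label{dist}
d(f(y),H)\le a(y)\,d(y,H).
\end{equation}

Let $z$ be a point of $H$ nearest to $y$, and write $y=\exp_z(v)$ with
$|v|=d(y,H)$. Let $\gamma$ be the curve through $z$ given by Lemma
\ref{arcs}, reparametrized by arc length for this metric. It lies in $H$,
so $t\mapsto d(y,\gamma(t))^2$ has a minimum at $t=0$. The derivative
there is $-2\langle v,\gamma'(0)\rangle$, and therefore $v\perp F(z)$. By
uniform continuity of $Df$ on $M$ and of $a$ on $\Lambda$, when $|v|$ is
small we have $d(f(y),f(z))\le|Df_zv|+c|v|$ and $a(z)\le a(y)+c$. As
$f(z)\in H$,
\[
d(f(y),H)\le|Df_zv|+c|v|\le(a(z)-c)|v|\le a(y)|v|,
\]
which is \eqref{dist}.

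Let $y$ be a sink of period $m$ whose orbit lies in $N$, hence in
$\Lambda$, and is so close to $H$ that \eqref{dist} applies along it. This
orbit is disjoint from $H$. The number $a_m(y)$ is the modulus of an
eigenvalue of $Df^m_y$, so it is less than $1$. Thus
\[
0<d(y,H)=d(f^m(y),H)\le a_m(y)\,d(y,H)<d(y,H),
\]
a contradiction.
\end{proof}

\begin{lema}\label{sinks}
If $F$ is not uniformly expanding, then every neighborhood of $H$ contains
the orbit of a sink of $f$.
\end{lema}

\begin{proof}
We measure vectors with the metric of Lemma \ref{metric}, so that
$\|Df_z\|=a(z)$ for $z\in H$. For every $n\geq1$ there is $x_n\in H$ with
$a_n(x_n)\le2$. An accumulation point $\mu$ of the measures
$\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x_n)}$ is an invariant probability on
$H$ with $\int\log a\,d\mu\le0$. By Birkhoff's theorem, the points $x\in H$
with
\begin{equation}\label{weak}
\lim_{n\to+\infty}\tfrac1n\log a_n(x)\le0
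\end{equation}
form a set of positive measure. Fix one that also satisfies the conclusion
of Theorem \ref{ecl}. It is not periodic, by \eqref{per}.

Let $V\supset H$ be open and let $\U$ be a neighborhood of $f$. By Lemma
\ref{generic}(b), it suffices to show that $\U$ meets $\Sk_V$. Take $\U_0$
and $\eps$ from Theorem \ref{franks}, and $\eta>0$ with
$(1-e^{-3\eta})\max_M\|Df\|<\eps$. After shrinking $\U_0$, for all
$g\in\U_0$ and all small $\delta>0$ we have
\[
(1-e^{-3\eta})\max_M\|Dg\|<\eps,\qquad
\|Dg_y\|\le e^{\eta}\|Df_z\|\quad\text{if } d(y,z)\le\delta .
\]
Theorem \ref{ecl} gives $g\in\U_0$ and $y=g^m(y)$ with
$d(g^j(y),f^j(x))\le\delta$ for $0\le j\le m$. Since
$d(f^m(x),x)\le2\delta$ and $x$ is not periodic, $m\to\infty$ as
$\delta\to0$. So for small $\delta$ the $g$-orbit of $y$ lies in $V$ and,
by \eqref{weak}, $a_m(x)\le e^{\eta m}$. Consequently
\[
\|Dg^m_y\|\le\prod_{j=0}^{m-1}e^{\eta}\|Df_{f^j(x)}\|
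=e^{\eta m}a_m(x)\le e^{2\eta m}.
\]
Use Theorem \ref{franks} to replace $Dg$ by $e^{-3\eta}Dg$ along this
orbit. The resulting $\tilde g\in\U$ has the same periodic orbit, and
$\|D\tilde g^m_y\|\le e^{-\eta m}<1$. Hence $\tilde g\in\Sk_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nosinks}, the conclusion of Lemma \ref{sinks} fails. So $F$
is uniformly expanding.
\end{proof}

\begin{obs}
The interior was used only to know that $H$ is not the orbit of a sink,
and that the periodic points whose unstable manifold lies in $H$ are dense
in $H$. A Lyapunov stable class contains the unstable manifolds of all its
periodic points. The same proof therefore shows that, for $f\in\Res$, the
conclusion of Theorem \ref{main} holds for every Lyapunov stable
homoclinic class, other than a sink, with a dominated splitting
$E\oplus F$, $\dim F=1$. This is \cite[Theorem 1.3]{Po}.
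\end{obs}

\end{document}
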